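\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\fg}{f.g.\ }
\renewcommand{\phi}{\varphi}

\title{Boolean algebras of rational subsets in solvable groups:\\
a proof of Bazhenova's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

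\begin{abstract}
We study closure properties of the family $\Rat(G)$ of rational subsets of a
group~$G$. This family is a Boolean algebra if $G$ is finitely generated and
virtually abelian. Bazhenova conjectured that there are no other examples among
finitely generated solvable groups. This was known for polycyclic groups, for
metabelian groups, and for solvable groups of type $\mathrm{FP}_\infty$.

We prove the conjecture in a stronger form, which does not involve complements.
If a finitely generated solvable group is not virtually abelian, then it
contains two sets of the form $g_0v_1^*g_1\cdots v_r^*g_r$ whose intersection is
not rational. The same holds for finitely generated groups which have an
ascending normal series with abelian or finite factors. The proof combines
commensurators with the Fatou property of rational sets.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much of the theory of regular languages rests on their closure under Boolean
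operations, and this closure is easily lost when words are replaced by elements
of a group. A subset of a group $G$ is \emph{rational} if it is accepted by a
finite automaton with labels in~$G$. The family $\Rat(G)$ of these sets is always
closed under union. A basic problem is to determine for which finitely generated
(\emph{f.g.}) groups it is a Boolean algebra. This is the case for \fg free
groups by Benois~\cite{Benois} and for \fg abelian groups by Eilenberg and
Sch\"utzenberger~\cite{ES}. The property is preserved by finite
extensions~\cite{Grunschlag,DPS}, and by amalgams and HNN-extensions over finite
subgroups~\cite{LS}. See~\cite{BS} for a survey.

For solvable groups all known results point the other way.
Bazhenova~\cite{Bazhenova} showed that a \fg nilpotent group whose rational
subsets form a Boolean algebra is virtually abelian. \emph{Bazhenova's
conjecture} states that the same is true for every \fg solvable group. To the
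best of our knowledge, the strongest results so far cover polycyclic groups,
metabelian groups, and solvable groups of type $\mathrm{FP}_\infty$; we refer to
Roman'kov~\cite{Romankov} for these results and for the history of the
conjecture. Failure of closure under intersection is also known for the
Baumslag--Solitar groups $\BS(1,q)$ with $q\ge2$ by Cadilhac, Chistikov, and
Zetzsche~\cite{CCZ}, and for all $\BS(p,q)$ with $|pq|>1$ by Diekert, Potapov,
and Semukhin~\cite{DPS}.

The obstacle in the general case is that the Boolean property passes to \fg
subgroups but not to quotients, as free groups show. Subgroups alone do not
suffice: there are \fg solvable groups which are not virtually abelian although
all their \fg metabelian subgroups are (Remark~\ref{rem:hall}). One therefore has
to find a non-rational intersection in a group of which only a quotient is
understood.

The present paper proves the conjecture. Our tools are the two ideas with which
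Diekert, Potapov, and Semukhin~\cite{DPS} showed that the \emph{flat} rational
subsets of $\GL(2,\Q)$ over $\GL(2,\Z)$ form a relative Boolean algebra. First,
an element which commensurates a subgroup can be moved across that subgroup
after passing to finite index. Second, by the \emph{Fatou property}, a rational
set which happens to lie in a subgroup is rational in that subgroup. In~\cite{DPS}
these ideas produce closure properties, whereas here they are turned against
such properties. We show that if intersections are rational, then the unknown
kernel of a suitable quotient commensurates every cyclic subgroup. This places
an infinite family of commutators in the intersection of two flat sets. The
Fatou property then forces the family into a finite subgroup, and the resulting
relations lead to a contradiction.

Sections~\ref{sec:pre}, \ref{sec:fatou}, and~\ref{sec:sums} collect the auxiliary
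results. In Section~\ref{sec:pre} we fix the notation and introduce
property~(B), a weak form of closure under intersection. In
Section~\ref{sec:fatou} we derive what we need from the Fatou property.
Section~\ref{sec:sums} deals with vanishing sums of powers in a valued field. In
Section~\ref{sec:dich} we record a dichotomy: a \fg metabelian group which is not
virtually abelian contains the Heisenberg group or a certain group of affine
maps.

The core of the paper is Section~\ref{sec:ext}. There we show that (B) fails not
only in these two kinds of groups but also in their \emph{tame} extensions
(Theorems~\ref{thm:affine} and~\ref{thm:heis}). No assumption on the size of the
kernel is made. In Section~\ref{sec:main} an induction gives the main result,
Theorem~\ref{thm:main}: the rational subsets of a solvable group are closed under
intersection if and only if all its \fg subgroups are virtually abelian.
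Bazhenova's conjecture is Corollary~\ref{cor:baz}. The proof does not use the
previously known cases. Section~\ref{sec:concl} lists some open problems.

\section{Notation and preliminaries}\label{sec:pre}

We let $\N=\{0,1,2,\ldots\}$ and $[g,h]=ghg^{-1}h^{-1}$. For an element $v$ of a
group we write $v^*=\{v^n\mid n\in\N\}$. A group is a \emph{torsion} group if all
its elements have finite order. An element $g$ \emph{commensurates} a subgroup
$H$ if $H\cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$.

\subsection{Rational sets and bounded sets}

Let $G$ be a group. A \emph{$G$-NFA} is a finite directed graph with sets of
initial and final states whose transitions are labeled by elements of~$G$. The
label of a path is the product of the labels of its transitions. The automaton
accepts the labels of all paths from an initial to a final state, and $\Rat(G)$
is the family of sets accepted in this way. The automaton is \emph{trim} if each
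state lies on an accepting path. The following facts are standard,
see~\cite[Sect.~2]{DPS}.
\begin{itemize}
\item Homomorphic images of rational sets are rational.
\item The intersection of a rational set with a subgroup of finite index is
rational.
\item Every set in $\Rat(G)$ lies in a \fg subgroup of $G$.
\end{itemize}

\begin{definition}\label{def:B}
A subset of $G$ is \emph{bounded} if it has the form
$g_0v_1^*g_1\cdots v_r^*g_r$ with $g_i,v_i\in G$. The group $G$ has
\emph{property~\textup{(B)}} if the intersection of any two bounded subsets
belongs to $\Rat(G)$.
\end{definition}

Bounded sets are rational. They are the simplest flat sets in the spirit
of~\cite{DPS}: each cycle of the automaton is a loop with a single label.

\subsection{Relative Boolean algebras}

As in~\cite{DPS}, a family of sets is a \emph{relative Boolean algebra} if it is
closed under finite union and set difference. Such a family is closed under
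intersection, since $L\cap R=L\setminus(L\setminus R)$. If $G$ is f.g., then
$G\in\Rat(G)$, and so $\Rat(G)$ is a relative Boolean algebra exactly if it is a
Boolean algebra. We use the following known result.

\begin{theorem}[{\cite{ES}; \cite{Grunschlag}, \cite[Sect.~3]{DPS}}]\label{thm:es}
If $G$ is \fg and virtually abelian, then $\Rat(G)$ is a Boolean algebra.
\end{theorem}

\subsection{Virtually abelian groups and tame homomorphisms}

Let $H$ be a \fg virtually abelian group. Then $H$ is finitely presented, and
all its subgroups are finitely generated. In particular, every torsion subgroup
of $H$ is finite. If $m$ is a multiple of the index of a normal abelian subgroup
of finite index, then any two $m$-th powers in $H$ commute.

\begin{definition}\label{def:tame}
A homomorphism $\pi:G\to Q$ is \emph{tame} if every \fg subgroup $H\le G$ for
which $\pi(H)$ is virtually abelian is itself virtually abelian. A normal
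subgroup $K$ of $G$ is \emph{tame} if the quotient map $G\to G/K$ is tame.
\end{definition}

A tame homomorphism stays tame if we restrict it to a subgroup or compose it
with an embedding of its image.

\section{Consequences of the Fatou property}\label{sec:fatou}

The next theorem goes back to Anisimov and Seifert~\cite{AS}. Proofs can be found
in~\cite{Herbst} and in~\cite[Sect.~3]{DPS}. It needs no hypothesis on the
subgroup.

\begin{theorem}[Fatou property]\label{thm:fatou}
Let $H$ be a subgroup of a group $G$. If $R\in\Rat(G)$ and $R\subseteq H$, then
$R\in\Rat(H)$. In particular, $R$ lies in a \fg subgroup of~$H$.
\end{theorem}

\begin{corollary}\label{cor:sub}
Property~\textup{(B)} is inherited by subgroups.
\end{corollary}

\begin{proof}
Two bounded subsets of $H\le G$ are bounded subsets of $G$. Their intersection
lies in~$H$, so Theorem~\ref{thm:fatou} applies.
\end{proof}

\begin{lemma}\label{lem:level}
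Let $\phi:G\to\Z$ be a homomorphism and let $R\in\Rat(G)$ be such that $\phi(R)$
is finite. Then $R\cap\ker\phi$ lies in a \fg subgroup of $\ker\phi$.
\end{lemma}

\begin{proof}
Choose $m\ge1$ with $m>|\phi(g)|$ for all $g\in R$. Then
$R\cap\ker\phi=R\cap\phi^{-1}(m\Z)$. This set is rational because
$\phi^{-1}(m\Z)$ has finite index. Now apply Theorem~\ref{thm:fatou} to the
subgroup $\ker\phi$.
\end{proof}

\begin{lemma}\label{lem:pump}
Let $G$ be a group whose \fg torsion subgroups are finite. Then every infinite
$R\in\Rat(G)$ contains a set $uv^*w$ where $v$ has infinite order.
\end{lemma}

\begin{proof}
Take a trim $G$-NFA for $R$. For a state $q$, let $L_q$ be the monoid of labels
of closed paths at~$q$. For each $v\in L_q$ there are $u,w$ with
$uv^*w\subseteq R$. So assume that all elements of all $L_q$ have finite order.
Then each $L_q$ is a torsion subgroup. It is rational, hence \fg by
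Theorem~\ref{thm:fatou}, and hence finite.

Cut an accepting path after the last visit to its first state, take the next
transition, and continue in the same way. This shows that its label lies in a
product $L_{q_0}g_1L_{q_1}\cdots g_\ell L_{q_\ell}$, where the states $q_i$ are
distinct and the $g_i$ are labels of transitions. There are finitely many such
products and each is finite. Thus $R$ is finite, a contradiction.
\end{proof}

\section{Vanishing sums and affine groups}\label{sec:sums}

In this section $k$ is a field of any characteristic with an absolute value
$|\cdot|$, archimedean or not, and $\alpha\in k$ satisfies $|\alpha|>1$.

\subsection{Vanishing sums of powers}

We consider sums of \emph{terms} $d\alpha^n$, where $d$ is the coefficient and
$n\in\Z$ is the \emph{exponent} of the term. The following lemma is an elementary
relative of the finiteness theorems for $S$-unit equations. It says that
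cancellation is local.

\begin{lemma}\label{lem:local}
Let $\Delta\subseteq k\setminus\{0\}$ be finite and $r\ge1$. There is an integer
$D\ge1$ with the following property. Whenever
$\sum_{j=1}^{\ell}d_j\alpha^{n_j}=0$ with $\ell\le r$ and $d_j\in\Delta$, every
index $i$ belongs to a set $I\subseteq\{1,\ldots,\ell\}$ such that
\[
\sum_{j\in I}d_j\alpha^{n_j}=0\qquad\text{and}\qquad
|n_j-n_i|\le D\ \text{ for all }j\in I.
\]
Such a set $I$ has at least two elements.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each $D$. Passing to a subsequence,
we may assume that $\ell$, the coefficients $d_j$, and the offending index $i$ do
not depend on $D$, and that each difference $n_j-n_{j'}$ is constant or tends to
$+\infty$ or to $-\infty$. Call $j$ and $j'$ equivalent if $n_j-n_{j'}$ is
constant. For each class $I$, let $m_I$ be the exponent of a chosen member. The
terms of $I$ add up to $e_I\alpha^{m_I}$ with a constant $e_I\in k$.

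Assume that some $e_I$ is not zero. Among the classes with this property, let
$I$ be the one for which $m_I$ is eventually largest. Dividing the whole sum by
$\alpha^{m_I}$ gives
\[
e_I=-\sum_{J\neq I,\ e_J\neq0}e_J\,\alpha^{m_J-m_I},
\]
and the right side tends to $0$. This is absurd, so all $e_I$ vanish. But then
the class of $i$ has both required properties once $D$ is large, a contradiction.
The last assertion holds because a single term is not zero.
\end{proof}

Let $S_r\subseteq k$ be the set of all sums of at most $r$ terms $\pm\alpha^n$
with $n\in\Z$. It contains $0$, and it is invariant under multiplication by $-1$
and by $\alpha^{\pm1}$.

\begin{corollary}\label{cor:marker}
There is a sum $\xi$ of powers of $\alpha$ such that $\xi\notin S_8$.
\end{corollary}

\begin{proof}
Take $D$ from Lemma~\ref{lem:local} for $\Delta=\{\pm1\}$ and $r=17$, and let
$\xi=\sum_{i=1}^9\alpha^{3Di}$. If $\xi\in S_8$, then we obtain a vanishing sum
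which consists of these nine terms and at most eight others. By the lemma, for
each $i\in\{1,\ldots,9\}$ a term other than $\alpha^{3Di}$ has its exponent in
the interval $[3Di-D,\,3Di+D]$. The nine intervals are disjoint, so we need nine
other terms. This is a contradiction.
\end{proof}

\subsection{Affine groups}

We write $(\lambda,\tau)$ for the map $z\mapsto\lambda z+\tau$ of $k$, where
$\lambda\neq0$. These maps form the group $\Aff(k)$ with the multiplication
\[
(\lambda,\tau)(\lambda',\tau')=(\lambda\lambda',\,\tau+\lambda\tau').
\]
We let $A_\alpha$ be the subgroup generated by $(1,1)$ and $(\alpha,0)$. For
example, $A_\alpha$ is $\BS(1,2)$ for $\alpha=2\in\Q$, and it is the lamplighter
group $(\Z/p\Z)\wr\Z$ if $\alpha$ is transcendental over the field with $p$
elements. An element of finite order in $A_\alpha$ is a translation $(1,\tau)$.
Translations commute, so Lemma~\ref{lem:pump} applies to~$A_\alpha$.

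\begin{lemma}\label{lem:line}
For $u,v,w\in\Aff(k)$, the set $uv^*w$ lies on a line of the plane $k^2$.
\end{lemma}

\begin{proof}
If $v$ is a translation, then all elements of $uv^*w$ have the same first
coordinate. Otherwise $v$ fixes a point $z\in k$. Then each
$(\lambda,\tau)\in uv^*w$ maps $w^{-1}(z)$ to $u(z)$, that is,
$\lambda\, w^{-1}(z)+\tau=u(z)$.
\end{proof}

\section{Dichotomy for metabelian groups}\label{sec:dich}

We call $(x,y)$ a \emph{Heisenberg pair} if $[x,y]$ has infinite order and
commutes with both $x$ and~$y$. The next lemma is a variant of familiar facts
about affine quotients of solvable groups, see~\cite{Groves,Breuillard}. We need
subgroups instead of quotients, so we give a proof.

\begin{lemma}\label{lem:dich}
Let $Q$ be a \fg metabelian group which is not virtually abelian. Then at least
one of the following holds.
\begin{enumerate}
\item $Q$ has a subgroup isomorphic to $A_\alpha$, for some valued field $k$ and
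some $\alpha\in k$ with $|\alpha|>1$.
\item $Q$ contains a Heisenberg pair.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator subgroup $M$ of $Q$ is abelian, and it is a \fg module over the
commutative ring $\Z[Q/M]$. Each $t\in Q$ makes $M$ a module over
$\Lambda=\Z[T,T^{-1}]$, where $T$ acts by $m\mapsto tmt^{-1}$.

Suppose first that there are $t\in Q$ and $x\in M$ such that the annihilator of
$x$ in $\Lambda$ is a prime ideal $\mathfrak p$, and such that the image $\alpha$
of $T$ in the field of fractions $k$ of $\Lambda/\mathfrak p$ is not a root of
unity. Then no power $t^n$ with $n\ne0$ centralizes $x$, so no such power lies in
$M$. Hence $\gen{x,t}=\Lambda x\rtimes\gen t$, and
$(f\cdot x)\,t^n\mapsto(\alpha^n,f(\alpha))$ embeds this group in $\Aff(k)$. The
images of $x$ and $t$ are $(1,1)$ and $(\alpha,0)$. It remains to find an
absolute value with $|\alpha|>1$. If $\alpha$ is transcendental over the prime
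field, then the degree of rational functions provides one. Otherwise $k$ is a
number field, because $\alpha$ is not a root of unity. If $\alpha$ is not an
algebraic integer, then there is a non-archimedean absolute value as required.
If it is one, then Kronecker's theorem provides an archimedean one. So the first
alternative holds.

Now suppose that there are no such $t$ and $x$. Let $t\in Q$ and let $x\in M$ be
nontrivial. The module $\Lambda x$ has finitely many associated primes, and their
intersection is the radical of the annihilator of $x$, see~\cite[\S6]{Matsumura}.
By assumption, each of these primes contains a polynomial $T^m-1$ with $m\ge1$,
and we can choose the same $m$ for all of them. Hence $(T^m-1)^e$ annihilates $x$
for some~$e$.

We apply this to generators $t_1,\ldots,t_d$ of $Q$ and to finitely many
generators of the $\Z[Q/M]$-module~$M$. We obtain $m,e\ge1$ such that
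$(t_i^m-1)^e$ annihilates $M$ for all~$i$. The subgroup
$Q_1=\gen{M,t_1^m,\ldots,t_d^m}$ has finite index in $Q$. The augmentation ideal
$J$ of $\Z[Q_1/M]$ is generated by the elements $t_i^m-1$, so $J^{de}$
annihilates $M$. As $Q_1/M$ is abelian, $Q_1$ is nilpotent.

Being \fg and nilpotent, $Q_1$ has a torsion-free subgroup $Q_2$ of finite index.
Since $Q$ is not virtually abelian, $Q_2$ has nilpotency class $c\ge2$. Choose
$x$ in the $(c-1)$-st term of the lower central series of $Q_2$ and $y\in Q_2$
with $[x,y]\ne1$. Then $(x,y)$ is a Heisenberg pair.
\end{proof}

\section{Tame extensions and non-rational intersections}\label{sec:ext}

This section establishes two theorems, one for each case of
Lemma~\ref{lem:dich}.

\begin{theorem}\label{thm:affine}
Let $k$ be a valued field and $|\alpha|>1$. If there is a tame homomorphism from
a group $G$ onto $A_\alpha$, then $G$ does not have property~\textup{(B)}.
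\end{theorem}

\begin{theorem}\label{thm:heis}
If the image of a tame homomorphism $\pi:G\to Q$ contains a Heisenberg pair, then
$G$ does not have property~\textup{(B)}.
\end{theorem}

We prove them in Sections~\ref{sec:proofaff} and~\ref{sec:proofheis}.

\subsection{Proof of Theorem~\ref{thm:affine}}\label{sec:proofaff}

Let $\pi:G\to A_\alpha$ be tame and onto. For a contradiction we assume,
throughout this subsection, that $G$ has property~(B). Choose $x,t\in G$ with
$\pi(x)=(1,1)$ and $\pi(t)=(\alpha,0)$, and write
\[
\pi(g)=\bigl(\alpha^{\phi(g)},\tau(g)\bigr)\qquad\text{for }g\in G.
\]
Then $\phi:G\to\Z$ is a homomorphism, and
$\tau(gh)=\tau(g)+\alpha^{\phi(g)}\tau(h)$. Let $K=\ker\pi$ and $N=\ker\phi$. The
group $\pi(N)$ consists of translations, so it is abelian. The element
$t^nxt^{-n}\in N$ satisfies $\tau(t^nxt^{-n})=\alpha^n$. If $g\in N$ and
$s=gtg^{-1}$, then
\begin{equation}\label{eq:s}
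\pi(s^n)=\bigl(\alpha^n,\ \tau(g)(1-\alpha^n)\bigr)\qquad\text{for all }n\in\Z.
\end{equation}

The first step adapts the classical example of a non-rational intersection in
$\{a,b\}^*\times c^*$, which is also used in~\cite[Sect.~3]{DPS}.

\begin{lemma}\label{lem:torsion}
The kernel $K$ is a torsion group.
\end{lemma}

\begin{proof}
Assume that $h\in K$ has infinite order, and let $s=xtx^{-1}$. The groups
$\gen{h,t}$ and $\gen{h,s}$ have cyclic images, so they are virtually abelian.
Hence there is $m\ge1$ such that $h^m$ commutes with both $t^m$ and $s^m$. By~(B)
the set
\[
R=(t^mh^m)^*(s^m)^*\ \cap\ (t^m)^*(s^mh^m)^*
\]
is rational. An element of $R$ can be written as
$t^{mi}s^{mj}h^{mi}=t^{mi'}s^{mj'}h^{mj'}$ with $i,j,i',j'\in\N$.
By~\eqref{eq:s} we have $\pi(t^as^b)=(\alpha^{a+b},\alpha^a-\alpha^{a+b})$, and
this pair determines $a$ and $b$. Therefore $i=i'$ and $j=j'$. It follows that
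$h^{mi}=h^{mj}$, and so $i=j$. Thus $R=\{t^{mn}s^{mn}h^{mn}\mid n\in\N\}$ and
\[
\pi(R)=\{(\beta^2,\ \beta-\beta^2)\mid \beta=\alpha^{mn},\ n\in\N\}.
\]
This is an infinite rational subset of $A_\alpha$. By Lemmas~\ref{lem:pump}
and~\ref{lem:line}, infinitely many of its points lie on one line
$a\lambda+b\tau=c$, where $(a,b)\ne(0,0)$. But the equation
$(a-b)\beta^2+b\beta=c$ has at most two solutions $\beta$, a contradiction.
\end{proof}

The second part of the next lemma implies that $K$ commensurates every cyclic
subgroup of~$G$.

\begin{lemma}\label{lem:comm}
If $H\le G$ is \fg and $\pi(H)$ is abelian, then $H\cap K$ is finite. Moreover,
for all $c\in K$ and $s\in G$ there is $m\ge1$ such that $c=s^mcs^{-m}$.
\end{lemma}

\begin{proof}
By tameness $H$ is virtually abelian. Its subgroup $H\cap K$ is torsion by
Lemma~\ref{lem:torsion}, and hence finite. For the second assertion take
$H=\gen{c,s}$. Conjugation by $s$ permutes the finite set $H\cap K$, which
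contains~$c$.
\end{proof}

Since $\pi(N)$ is abelian, the commutators
\[
c_n=[x,\,t^nxt^{-n}]=x\,t^n\,x\,t^{-n}\,x^{-1}\,t^n\,x^{-1}\,t^{-n}
\qquad(n\in\N)
\]
belong to $K$. The following lemma is the main step. The commutators $c_n$ are
invisible in $A_\alpha$, and the exponent $m$ in Lemma~\ref{lem:comm} depends on
$n$ in a way we cannot control. We overcome both difficulties by choosing $s$ so
that its powers leave a mark which the letters $x^{\pm1}$ cannot erase.

\begin{lemma}\label{lem:finite}
The set $\{c_n\mid n\in\N\}$ is finite.
\end{lemma}

\begin{proof}
All $c_n$ belong to the bounded set
\[
Y=x\,t^*\,x\,(t^{-1})^*\,x^{-1}\,t^*\,x^{-1}\,(t^{-1})^*.
\]
For $y\in Y$, the value $\tau(y)$ is a sum of four terms $\pm\alpha^i$, one for
each letter $x^{\pm1}$.

Let $\xi\notin S_8$ be as in Corollary~\ref{cor:marker}; note that $\xi\neq0$. As
$\xi$ is a sum of powers of $\alpha$, there is $g\in N$ with $\tau(g)=\xi$. Let
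$s=gtg^{-1}$, and take $D$ from Lemma~\ref{lem:local} for
$\Delta=\{\pm1,\pm\xi\}$ and $r=12$. By~(B) the set
\[
R=Y\ \cap\ s^{D+1}s^*\,Y\,(s^{-1})^*s^{-D-1}
\]
is rational. For each $n$, Lemma~\ref{lem:comm} gives $c_n=s^mc_ns^{-m}$ for some
$m\ge1$, and we may replace $m$ by a multiple larger than~$D$. Hence $c_n\in R$
for all $n\in\N$.

We claim that $|\phi(y)|\le D$ for all $y\in R$. Write $y=s^ay's^{-b}$ with
$y'\in Y$ and $a,b>D$, and let $e=\phi(y)=a+\phi(y')-b$. By~\eqref{eq:s},
\[
\tau(y)=\xi(1-\alpha^a)+\alpha^a\tau(y')+\alpha^{e+b}\,\xi\,(1-\alpha^{-b}).
\]
We rewrite this as
\begin{equation}\label{eq:twelve}
\xi\alpha^0-\xi\alpha^{a}+\xi\alpha^{e+b}-\xi\alpha^{e}
+\bigl(\alpha^a\tau(y')-\tau(y)\bigr)=0.
\end{equation}
The expression in parentheses is a sum of eight terms $\pm\alpha^i$. So
\eqref{eq:twelve} is a vanishing sum of twelve terms with coefficients
in~$\Delta$, and we call its first four terms \emph{marked}.

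Assume $e>D$. Then the exponents $a$, $e+b$, and $e$ all exceed $D$. By
Lemma~\ref{lem:local}, the term $\xi\alpha^0$ belongs to a vanishing subsum which
contains no other marked term. This gives $\xi\in S_8$, a contradiction. Assume
$e<-D$. Then the exponents $0$, $a$, and $e+b$ all exceed $e+D$. Now the term
$-\xi\alpha^e$ belongs to a vanishing subsum which contains no other marked term.
This gives $\xi\alpha^e\in S_8$, and again $\xi\in S_8$. The claim follows.

By the claim and Lemma~\ref{lem:level}, the set $R\cap N$ lies in a \fg subgroup
$H$ of $N$. All $c_n$ belong to $H\cap K$, which is finite by
Lemma~\ref{lem:comm}.
\end{proof}

We now finish the proof of Theorem~\ref{thm:affine}. By Lemma~\ref{lem:finite}
there is $c\in K$ such that $c_n=c$ for infinitely many $n$. For these $n$ we
have
\begin{equation}\label{eq:swap}
x\,t^n\,x\,t^{-n}=c\,t^n\,x\,t^{-n}\,x.
\end{equation}
Take $D$ from Lemma~\ref{lem:local} for $\Delta=\{\pm1\}$ and $r=4$. By~(B) the
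set
\[
R=x\,t^{D+1}t^*\,x\,(t^{-1})^*\ \cap\ c\,t^{D+1}t^*\,x\,(t^{-1})^*\,x
\]
is rational. By~\eqref{eq:swap}, its image $\pi(R)$ contains $(1,1+\alpha^n)$ for
infinitely many $n$, so $\pi(R)$ is infinite.

Let $y\in R$ and $e=\phi(y)$. The two descriptions of $y$ give
\[
\tau(y)=1+\alpha^p=\alpha^{p'}+\alpha^e\qquad\text{with }p,p'>D.
\]
By Lemma~\ref{lem:local}, one of the exponents $p,p',e$ has absolute value at
most $D$, and it can only be~$e$. Thus
\begin{equation}\label{eq:thin}
\pi(R)\subseteq\{(\alpha^e,\ 1+\alpha^p)\mid |e|\le D,\ p\in\N\}.
\end{equation}
By Lemma~\ref{lem:pump}, the set $\pi(R)$ contains some $uv^*w$ where
$v\in A_\alpha$ has infinite order. Only finitely many first coordinates occur
in~\eqref{eq:thin}, so $v$ is a translation. Therefore the second coordinates
$1+\alpha^{p_j}$ of the elements $uv^jw$ are pairwise distinct and form an
arithmetic progression. That is, there is $d\in k\setminus\{0\}$ with
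\[
\alpha^{p_{j+1}}-\alpha^{p_j}-d\alpha^0=0\qquad\text{for all }j\in\N.
\]
A vanishing sum of three nonzero terms has no proper nonempty vanishing subsum.
So Lemma~\ref{lem:local}, applied with $\Delta=\{\pm1,-d\}$ to the last term,
bounds $|p_j|$ independently of~$j$. This is impossible because the $p_j$ are
pairwise distinct. Theorem~\ref{thm:affine} is proved.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:heis}}\label{sec:proofheis}

We begin with the Heisenberg group itself, where the failure of Boolean closure
is due to Bazhenova~\cite{Bazhenova}. The short argument is included because we
need bounded sets.

\begin{lemma}\label{lem:heis}
A group which contains a Heisenberg pair does not have property~\textup{(B)}.
\end{lemma}

\begin{proof}
Let $(x,y)$ be such a pair and $z=[x,y]$. Taking commutators with $x$ and $y$
shows that $x^iy^j\in\gen z$ only for $i=j=0$. Moreover,
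$(xy)^n=x^ny^nz^{-n(n-1)/2}$. Hence $(xy)^ny^{-j}x^{-i}$ lies in $\gen z$ exactly
if $i=j=n$, and we obtain
\[
(xy)^*(y^{-1})^*(x^{-1})^*\ \cap\ (z^{-1})^*=\{z^{-n(n-1)/2}\mid n\in\N\}.
\]
If this set were rational, then it would be rational in $\gen z\cong\Z$ by
Theorem~\ref{thm:fatou}. By Lemma~\ref{lem:pump} the numbers $n(n-1)/2$ would
contain an infinite arithmetic progression. They do not, since their gaps tend to
infinity.
\end{proof}

For Theorem~\ref{thm:heis} it is now enough to find a Heisenberg pair in $G$.
Choose $x,y\in G$ such that $(\pi(x),\pi(y))$ is a Heisenberg pair, and let
$x_i=y^ixy^{-i}$. The elements $\pi(x_i)$ commute with each other. By tameness,
finitely many of the $x_i$ always generate a virtually abelian group. After
replacing $x$ by a positive power, we may therefore assume that $x_0$ and $x_1$
commute.

Let $w=x_1x_0^{-1}=[y,x]$. Then $\pi(w)$ has infinite order and commutes with
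$\pi(y)$. Hence $\gen{w,y}$ is virtually abelian, and there is $r\ge1$ such that
$w^r$ commutes with $y^r$. Choose a positive multiple $m$ of $r$ such that
$x_0^m,\ldots,x_r^m$ commute with each other. As $x_1^mx_0^{-m}=w^m$, we get
\[
z:=[y^r,x^m]=x_r^mx_0^{-m}=\prod_{i=0}^{r-1}x_{i+1}^mx_i^{-m}
=\prod_{i=0}^{r-1}y^iw^my^{-i}.
\]
The expression $x_r^mx_0^{-m}$ shows that $z$ commutes with $x^m$, and the last
product shows that $z$ commutes with $y^r$. Finally, $\pi(z)=\pi(w)^{rm}$ has
infinite order. So $(y^r,x^m)$ is a Heisenberg pair, and Lemma~\ref{lem:heis}
completes the proof.\hfill$\square$

\section{Rational subsets of solvable groups}\label{sec:main}

An \emph{ascending normal series} of $G$ is an increasing family
$(K_\beta)_{\beta\le\gamma}$ of normal subgroups, indexed by ordinals, such that
$K_0=1$, $K_\gamma=G$, and $K_\lambda=\bigcup_{\beta<\lambda}K_\beta$ for limit
ordinals~$\lambda$. Its \emph{factors} are the groups $K_{\beta+1}/K_\beta$.
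Every virtually solvable group has a finite series of this kind with abelian or
finite factors.

\begin{theorem}\label{thm:main}
Let $G$ be a group which has an ascending normal series with abelian or finite
factors. Then the following assertions are equivalent.
\begin{enumerate}
\item $\Rat(G)$ is a relative Boolean algebra.
\item $\Rat(G)$ is closed under intersection.
\item The intersection of any two bounded subsets of $G$ is rational.
\item Every \fg subgroup of $G$ is virtually abelian.
\end{enumerate}
\end{theorem}

Two consequences deserve to be stated before the proof.

\begin{corollary}[Bazhenova's conjecture]\label{cor:baz}
The rational subsets of a \fg solvable group $G$ form a Boolean algebra if and
only if $G$ is virtually abelian.
\end{corollary}

\begin{corollary}\label{cor:tits}
Let $G$ be any group such that $\Rat(G)$ is closed under intersection. Then every
\fg virtually solvable subgroup of $G$ is virtually abelian. If, in addition, $G$
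is \fg and linear over a field, then $G$ is virtually abelian or contains a free
group of rank two.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:sub} and
Theorem~\ref{thm:main}. The second one follows from the first by the Tits
alternative~\cite{Tits}: a \fg linear group is virtually solvable or contains a
free group of rank two.
\end{proof}

The next lemma is the induction step for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:step}
Let $G$ have property~\textup{(B)}, and let $K\le K'$ be normal subgroups of $G$
such that $K'/K$ is abelian or finite. If $K$ is tame, then $K'$ is tame.
\end{lemma}

\begin{proof}
Let $H\le G$ be a \fg subgroup whose image in $G/K'$ is virtually abelian. Let
$\overline H$ be its image in $G/K$. Since $K$ is tame, it is enough to show that
$\overline H$ is virtually abelian.

The normal subgroup $M=\overline H\cap(K'/K)$ of $\overline H$ is abelian or
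finite, and $\overline H/M$ is virtually abelian. Hence $\overline H$ has a
subgroup $Q$ of finite index such that $Q/(Q\cap M)$ is abelian. If $M$ is
finite, then we can also arrange that $Q$ centralizes $M$. In both cases
$Q\cap M$ is abelian, so $Q$ is a \fg metabelian group.

Assume that $Q$ is not virtually abelian, and apply Lemma~\ref{lem:dich}. In the
first case, the preimage in $G$ of a subgroup isomorphic to $A_\alpha$ admits a
tame homomorphism onto $A_\alpha$. This preimage has property~(B) by
Corollary~\ref{cor:sub}, contrary to Theorem~\ref{thm:affine}. In the second
case, $G/K$ contains a Heisenberg pair, contrary to Theorem~\ref{thm:heis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $1\Rightarrow2\Rightarrow3$ are immediate. For $4\Rightarrow1$,
let $L,R\in\Rat(G)$. Both sets lie in a \fg subgroup $H$, and they belong to
$\Rat(H)$ by Theorem~\ref{thm:fatou}. As $H$ is virtually abelian,
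Theorem~\ref{thm:es} gives $L\setminus R\in\Rat(H)\subseteq\Rat(G)$.

For $3\Rightarrow4$, let $(K_\beta)_{\beta\le\gamma}$ be the given series. We show
by induction that each $K_\beta$ is tame. This is clear for $K_0=1$, and
Lemma~\ref{lem:step} handles successor ordinals. Let $\lambda$ be a limit
ordinal, and let $H$ be a \fg subgroup such that $H/(H\cap K_\lambda)$ is
virtually abelian. This quotient is finitely presented, so $H\cap K_\lambda$ is
the normal closure in $H$ of a finite set. That set lies in $K_\beta$ for some
$\beta<\lambda$. Hence $H\cap K_\lambda=H\cap K_\beta$, and $H$ is virtually
abelian because $K_\beta$ is tame.

We conclude that $K_\gamma=G$ is tame, which is assertion~4.
\end{proof}

\begin{remark}\label{rem:hall}
The following variant of a construction of Hall~\cite{Hall} shows that
Corollary~\ref{cor:baz} cannot be reduced to metabelian subgroups. Let $V$ and
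$Z$ be vector spaces over $\Z/2\Z$ with bases $(e_i)_{i\in\Z}$ and
$(z_n)_{n\ge1}$. Define a bilinear map $b:V\times V\to Z$ by
$b(e_i,e_j)=z_{j-i}$ for $i<j$ and $b(e_i,e_j)=0$ otherwise. Let $N=V\times Z$
with the product $(v,z)(v',z')=(v+v',\,z+z'+b(v,v'))$. Let $G=N\rtimes\gen t$,
where $t$ has infinite order, shifts the $e_i$, and centralizes $Z$. The group
$G$ is solvable and generated by $t$ and $(e_0,0)$. It is not virtually abelian,
since $N$ is infinite and locally finite.

Let $H\le G$ be f.g. If $H\le N$, then $H$ is finite. If $H\cap N\le Z$, then $H$
is abelian, because $Z$ is central. In the remaining case $H$ contains some
$h\notin N$ and some $y\in N\setminus Z$. Then $[h,y]$ has a nonzero component
$v\in V$. For a suitable power $h^n$, the corresponding shift $v'$ of $v$ is
supported strictly to the right of~$v$. The commutator of $[h,y]$ and
$h^n[h,y]h^{-n}$ is then $b(v,v')$. It is nontrivial, since the basis vector of
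largest index occurs exactly once. So $H$ is not metabelian. Thus all \fg
metabelian subgroups of $G$ are finite or abelian.\hfill$\diamond$
\end{remark}

\section{Conclusion and open problems}\label{sec:concl}

For \fg solvable groups, the semilinear sets of virtually abelian groups are the
only source of Boolean closure. In every other such group, closure fails for the
intersection of two bounded sets, and the proof uses at most six stars in each of
them. The argument needs very little information about the kernel of the quotient
in which we compute. Commensuration makes elements of the kernel appear in an
intersection, and the Fatou property limits how many of them can appear.

\subsection*{Open problems}
The following questions are not answered by our methods.
\begin{itemize}
\item Is a \fg elementary amenable group virtually abelian if its rational
subsets form a Boolean algebra? Lemma~\ref{lem:step} does not cover infinite
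locally finite factors, and the first case to consider is an extension of a
locally finite group by~$\Z$.
\item Is there an infinite \fg torsion group whose rational subsets form a
Boolean algebra? Bounded sets are finite in such a group, so complements or
larger rational sets have to be used.
\item Does property~(B) imply, in an arbitrary group, that any two elements of
infinite order have nontrivial powers which commute or generate a free monoid of
rank two?
\end{itemize}

\end{document}
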